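\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sM}{\mathcal{M}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\prob}{Prob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral gaps of large index]{Spectral gaps of large index on thick parts of moduli spaces}
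\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gap $\lambda_k-\lambda_{k-1}$ on closed hyperbolic surfaces of genus $g$ and systole at least $\epsilon$, when $k$ and $\epsilon$ both grow with $g$. We prove that its maximum tends to $\frac14$ whenever $k=o(g)$ and $\epsilon\leq\log(g/k)-32\log\log(g/k)$, and that arithmetic surfaces already achieve this limit. The conclusion fails for $\epsilon\geq(2+\delta)\log(g/k)$. Among indices $k\leq 2g-2$, the limit is $\frac14$ on every fixed thick part exactly when $k=o(g)$.
\end{abstract}

\maketitle

\section{Introduction}

For a closed hyperbolic surface $X_g$ of genus $g\geq2$, write
\[ 0=\lambda_0(X_g)<\lambda_1(X_g)\leq\lambda_2(X_g)\leq\cdots \]
for the eigenvalues of its Laplacian, repeated according to multiplicity. The surfaces of systole at least $\epsilon>0$ form a compact subset $\sM_g^{\geq\epsilon}$ of the moduli space. Put
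\[ \Gap_k(g,\epsilon)=\max_{X_g\in\sM_g^{\geq\epsilon}}\big(\lambda_k(X_g)-\lambda_{k-1}(X_g)\big), \]
with value $0$ if this subset is empty. Wu and Zhang \cite[Theorem 1.1]{WZ} proved that $\Gap_k(g,\epsilon)\to\frac14$ as $g\to\infty$ when $k$ and $\epsilon$ are fixed. We ask how large $k$ and $\epsilon$ can be at the same time. The answer is governed by the ratio $g/k$.

\begin{theorem}\label{main}
There are constants $m_0,C>0$ with the following property. Let $g$ and $k\geq1$ be integers with $m=g/k\geq m_0$, and let
\[ 0<\epsilon\leq\log m-32\log\log m. \]
Then some Riemannian cover $Z\in\sM_g^{\geq\epsilon}$ of the Bolza surface satisfies
\[ \lambda_{k-1}(Z)\leq\frac{C\log^2m}{m}\quad\text{and}\quad\lambda_k(Z)\geq\frac14-\frac{C}{(\log m-\epsilon)^2}. \]
In particular $Z$ is arithmetic. Moreover,
\[ \frac14-\frac{C}{(\log m-\epsilon)^2}\leq\Gap_k(g,\epsilon)\leq\frac14+\frac{C}{\log^2m}. \]
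\end{theorem}

\noindent The order $\log(g/k)$ for the systole cannot be improved.

\begin{theorem}\label{thm:upper}
There is a constant $C>0$ such that for all $\epsilon\geq2$ and $1\leq k\leq2g-2$,
\[ \Gap_k(g,\epsilon)\leq\Big(\frac{\log(2g/k)}{\epsilon}\Big)^2+\frac{C\log\epsilon}{\epsilon}. \]
\end{theorem}

\begin{corollary}\label{cor:range}
Let $1\leq k=k(g)\leq2g-2$.
\begin{enumerate}
\item The limit $\lim_{g\to\infty}\Gap_k(g,\epsilon)=\frac14$ holds for every fixed $\epsilon>0$ if and only if $k=o(g)$.
\item Suppose that $k=o(g)$ and $\epsilon=\kappa\log(g/k)$ for a fixed $\kappa>0$. If $\kappa<1$, then $\Gap_k(g,\epsilon)=\frac14+O_\kappa(\log^{-2}(g/k))$. If $\kappa>2$, then $\limsup_{g\to\infty}\Gap_k(g,\epsilon)\leq\kappa^{-2}<\frac14$.
\end{enumerate}
\end{corollary}

\noindent The last assertion is not vacuous: for $k=\lfloor g^{1-t}\rfloor$ and $\kappa t<1$, the thick part in question is non-empty for large $g$, by Theorem \ref{main} with $k=1$. We do not determine the limit for $1\leq\kappa\leq2$; see Section \ref{sec:remarks}.

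\subsection{History and related works}
Hide and Magee \cite{HM} constructed closed surfaces of large genus with $\lambda_1\to\frac14$. In an appendix to the work of Louder and Magee \cite{LM}, they obtained arithmetic examples; see also Hide--Petri \cite{HP}. The same limit is now known for Weil--Petersson random surfaces \cite{AM} and for the new spectrum of random covers of closed surfaces \cite{MPvH}, in both cases with a polynomial rate \cite{HMTa,HMTb}. Very recently He, Sun and Wu \cite{HSW} showed that $\lambda_1>\frac14$ for more than $83\%$ of the surfaces of large genus. For $k=1$ and fixed $\epsilon$, such results give better error terms than Theorem \ref{main}. In these random models, however, the systole is bounded in probability.

Higher gaps were introduced by Wu, Zhang and Zhu \cite{WZZ}, whose surfaces have very short geodesics. Wu and Zhang \cite{WZ} reached every fixed thick part by replacing cusps with geodesic boundaries and joining $k$ pieces in a ring. We keep their ring. For fixed $\epsilon$, their argument extends without difficulty to $k=o(g)$. It does not give arithmetic surfaces, an extension which they mention as a possibility. The content of Theorem \ref{main} is that one can have all indices $k=o(g)$, a systole of the largest possible order, and arithmeticity simultaneously and in every genus.

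Congruence covers have systole at least $\frac43\log g-O(1)$ by Buser--Sarnak \cite{BS}, but the bound $\lambda_1\geq\frac14$ for them is Selberg's conjecture. Petri and Walker \cite{PW} adapted the Erd\H{o}s--Sachs construction \cite{ES} of graphs of large girth to surfaces, and Cai \cite{Cai} obtained systole at least $\log g-12\log\log g$ in every large genus. For graphs, Paredes \cite{Par} and Alon \cite{Alon} showed that sparse modifications can preserve a nearly optimal spectral gap. Our construction owes much to these ideas. Theorem \ref{thm:upper} rests on the density argument of Sarnak and Xue \cite{SX}.

\subsection{Proof sketch of Theorem \ref{main}}
Let $S$ be the Bolza surface and let $L$ be the desired systole. There are three steps.

\subsubsection{Covers described by graphs}
Following Baumslag \cite{Bau} and Louder--Magee \cite{LM}, we map $\pi_1(S)$ onto a free group without killing any closed geodesic of length at most $L$. Each Schreier graph $G$ of the free group then defines a cover $X(G)$ of $S$. The cover defined by the kernel is planar, and an isoperimetric inequality puts the bottom of its spectrum within $O(L^{-2})$ of $\frac14$. Quantitative strong convergence \cite{CGTV} transfers this bound to $\lambda_1(X(G))$ for random $G$.

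\subsubsection{Removing short geodesics}
Short geodesics of $X(G)$ give cycles of $G$ labelled by about $e^L$ words. These words may have length of order $L^2$, so large girth cannot exclude them. We destroy the cycles by random switchings, while keeping the number of cycles with \emph{any} given label of that length small.

\subsubsection{Comparison of spectra and the final gluing}
A neighbourhood of the modified region maps by a local isometry onto a small part of the original surface. This forces the spectral gap to survive, even if the short geodesics are clustered. One more rewiring joins $k$ graphs in a ring. Every surface that occurs is a cover of $S$, so no change of metric is needed.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} contains two spectral lemmas and the passage from graphs to surfaces. Random covers are treated in Section \ref{sec:random}, and rewirings in Section \ref{sec:comparison}. Theorem \ref{main} is proved in Section \ref{sec:main}, assuming a combinatorial proposition established in Section \ref{sec:removal}. Section \ref{sec:upper} gives the upper bounds, and Section \ref{sec:remarks} discusses what is left open. The letter $C$ denotes positive constants, independent of all parameters, which may change from line to line.

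\section{Preliminaries}\label{sec:prelim}

\subsection{Eigenvalues of hyperbolic surfaces}
We use the following consequence of Cheng's comparison theorem \cite[Proposition 9.1]{WZ}:
\begin{equation}\label{eqn:cheng}
\lambda_k(X_g)\leq\frac14+\bigg(\frac{4\pi}{\arccosh\big(1+\frac{2(g-1)}{k+1}\big)}\bigg)^2.
\end{equation}
On a disconnected surface the eigenvalues are still numbered from $\lambda_0$, with multiplicity. The next lemma combines the IMS localization formula (see \cite{Simon}) with a push-forward.

\begin{lemma}\label{lem:local}
Let $X$ and $X'$ be closed hyperbolic surfaces, possibly disconnected, and let $K\subset X$ and $K'\subset X'$ be compact sets with isometric complements. Let $\Omega$ be the open $R$-neighbourhood of $K'$. Suppose that there is a local isometry $\Pi:\Omega\to Y$ into a closed connected hyperbolic surface, with $\area(\Pi(\Omega))\leq\theta\area(Y)$. Then for every $k\geq1$,
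\[ \lambda_k(X')\geq\min\{\lambda_k(X),\,(1-\theta)\lambda_1(Y)\}-\frac{25}{R^2}. \]
\end{lemma}
\begin{proof}
Let $\alpha$ be the function of the distance to $K'$ which equals $0$ up to distance $R/3$, equals $\pi/2$ from distance $2R/3$ on, and is linear in between. Then $|\nabla\alpha|\leq5/R$. For a smooth function $u$ on $X'$, put $u_1=u\sin\alpha$ and $u_2=u\cos\alpha$. We have
\begin{equation}\label{eqn:ims}
u_1^2+u_2^2=u^2,\qquad|\nabla u_1|^2+|\nabla u_2|^2=|\nabla u|^2+|\nabla\alpha|^2u^2.
\end{equation}
The support of $u_1$ misses $K'$, so $u_1$ can be viewed as a function on $X$. Choose $u\neq0$ in the span of the first $k+1$ eigenfunctions of $X'$ so that $u_1$ is orthogonal to the first $k$ eigenfunctions of $X$. Then $\int|\nabla u_1|^2\geq\lambda_k(X)\int u_1^2$.

The function $u_2$ has compact support in $\Omega$. Define $v$ on $Y$ by
\[ v(y)=\Big(\sum_{\Pi(x)=y}u_2(x)^2\Big)^{1/2}. \]
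Cover the support of $u_2$ by finitely many discs on which $\Pi$ is injective, and use a partition of unity $\sum\chi_i^2=1$. This expresses $v$ as the Euclidean norm of finitely many Lipschitz functions, so $v$ is Lipschitz. Clearly $\int v^2=\int u_2^2$, and the Cauchy--Schwarz inequality on each fibre gives $\int|\nabla v|^2\leq\int|\nabla u_2|^2$. Since $v$ vanishes outside $\Pi(\Omega)$,
\[ \int|\nabla v|^2\geq\lambda_1(Y)\Big(\int v^2-\frac{(\int v)^2}{\area(Y)}\Big)\geq(1-\theta)\lambda_1(Y)\int v^2. \]
Insert both estimates into \eqref{eqn:ims}, and use $\int|\nabla u|^2\leq\lambda_k(X')\int u^2$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $\Sigma$ be a complete non-compact planar hyperbolic surface without cusps, all of whose closed geodesics have length at least $L$. Then its $L^2$-spectrum lies in $[\frac14-\pi^2/L^2,\infty)$.
\end{lemma}
\begin{proof}
Put $\beta=(1+4\pi^2/L^2)^{1/2}$. By Cheeger's inequality, it suffices to show that $\area(\Omega)\leq\beta\,\ell(\partial\Omega)$ for every compact connected smooth domain $\Omega$, where $\ell$ denotes length. If $\Omega$ lies in a disc bounded by one of its boundary curves, this follows from the isoperimetric inequality in $\HH$. Assume that it does not. Since $\Omega$ has genus zero, the Gauss--Bonnet formula gives
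\[ \area(\Omega)\leq\sum_{\eta\subset\partial\Omega}\Big(2\pi+\int_\eta k_g\Big), \]
where $\eta$ runs over the boundary curves and $k_g$ is the geodesic curvature. If $\eta$ bounds a disc $D$, then $D$ lies outside $\Omega$ and the corresponding term is $-\area(D)$.

Otherwise lift $\eta$ to its annular cover, which has metric $d\rho^2+\cosh^2\!\rho\,dt^2$ with $t\in\R/l\Z$ and $l\geq L$. Choose the coordinates so that the side of $\eta$ facing $\Omega$ is that of the end $\rho\to-\infty$. Compute the area between $\eta$ and a distant circle $\rho=-M$ by the Gauss--Bonnet formula and by Stokes' formula. Comparing the results gives $\int_\eta k_g=\int_\eta\sinh\rho\,dt$. Therefore
\[ 2\pi+\int_\eta k_g=\int_\eta\Big(\sinh\rho+\frac{2\pi}{l}\Big)dt\leq\beta\int_\eta\cosh\rho\,|dt|\leq\beta\,\ell(\eta). \qedhere \]
\end{proof}

\subsection{Maps onto a free group}
Let $S=\Gamma\backslash\HH$ be the Bolza surface. It is arithmetic, has genus two, and satisfies $\lambda_1(S)\approx3.84$ \cite{SU}. The construction uses only the genus and the inequality $\lambda_1(S)\geq\frac14$.

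Let $F$ be the free group on $a,b$, and put $c=aba^{-1}b^{-1}$. Identify $S$ topologically with the boundary of the handlebody $P\times[0,1]$, where $P$ is a one-holed torus. Then
\[ \Gamma=\langle a,b,\bar a,\bar b\mid[a,b]=[\bar a,\bar b]\rangle=F*_{\langle c\rangle}\bar F. \]
Define a surjection $\pi_j:\Gamma\to F$ by $\pi_j(w)=w$ and $\pi_j(\bar w)=c^jwc^{-j}$ for $w\in F$. For $j\geq1$, word lengths satisfy $|\pi_j(\gamma)|\leq9j|\gamma|$. The following is an effective form of Baumslag's lemma \cite{Bau}; compare \cite{LM}.

\begin{lemma}\label{lem:baumslag}
If $\gamma\neq1$ and $|\gamma|<j$, then $\pi_j(\gamma)\neq1$. Moreover, the surface $\Sigma_j=\ker\pi_j\backslash\HH$ is planar.
\end{lemma}
\begin{proof}
Write $\gamma$ as a cyclic word, and rewrite any syllable lying in $\langle c\rangle$ in the other alphabet. Repeating this, we conjugate $\gamma$ either into a factor, on which $\pi_j$ is injective, or to $u_1\bar v_1\cdots u_r\bar v_r$ with $u_i,v_i\in F\setminus\langle c\rangle$ of length less than $j$. In the second case the image is
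\[ u_1c^jv_1c^{-j}\cdots u_rc^jv_rc^{-j}. \]
Let $A$ be the axis of $c$ in the Cayley tree of $F$. The eight cyclic two-letter subwords of $c$ and $c^{-1}$ are distinct. Hence $A$ and $uA$ share at most one edge when $u\notin\langle c\rangle$. For $|u|<j$, reducing $c^{\pm j}uc^{\pm j}$ therefore affects at most $j$ letters of each power. Each power has $4j$ letters, so its middle part survives the reduction of the whole product. Thus the image is non-trivial.

The map $\pi_0$ is induced by the inclusion of $S$ in the handlebody. So $\Sigma_0$ is the boundary of a thickened tree, and is planar. Finally, $\pi_j$ is the composition of $\pi_0$ with the $j$-th power of a Dehn twist along $c$, so $\Sigma_j$ is homeomorphic to $\Sigma_0$.
\end{proof}

Fix $o\in\HH$. Every conjugacy class of translation length at most $L$ contains an element moving $o$ by at most $L+2\diam S$. Hence there are at most $Ce^L$ such classes. There is also a constant $C_1$ such that, for $L\geq1$, each of them contains an element of word length less than $C_1L$. From now on
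\begin{equation}\label{eqn:j}
L\geq2\pi\quad\text{and}\quad j=\lceil C_1L\rceil.
\end{equation}
By Lemmas \ref{lem:planar} and \ref{lem:baumslag},
\begin{equation}\label{eqn:bottom}
\operatorname{Spec}(\Sigma_j)\subset\big[\tfrac14-\pi^2/L^2,\infty\big).
\end{equation}

\subsection{Graphs and covering surfaces}\label{subsec:graphs}
Let $B$ be the bouquet of two oriented circles labelled $a$ and $b$. A \emph{graph} means a finite cover $G\to B$, or equivalently a pair of permutations of a finite vertex set. An edge $e$ runs from $e^-$ to $e^+$ and carries the letter $a$ or $b$.

\emph{Words} are non-empty reduced words in $a^{\pm1},b^{\pm1}$. A \emph{path} in a graph is an edge path without backtracking; it is determined by its first vertex and its label. A \emph{cycle} is a non-trivial closed path which repeats no vertex apart from its base point. Its label is cyclically reduced. Every non-trivial closed path contains a cycle as a subpath. We write $\nu_G(v)$ for the number of cycles of $G$ with label $v$.

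A set of words is \emph{hereditary} if it is closed under inverses and subwords. For a set $\sV$ of words, let $\sV^\circ$ consist of all subwords of cyclic permutations of the cyclically reduced words in $\sV\cup\sV^{-1}$. This set is hereditary. If the words in $\sV$ have length at most $q$, then $|\sV^\circ|\leq2q^2|\sV|$.

Let $\sU$ be a hereditary set containing the four letters. For an edge $e$ of $G$, let $\sN_G(e)$ be the union of the paths whose first edge is $e$, in either direction, and whose label lies in $\sU$. Every vertex of $\sN_G(e)$ is the end of such a path. Consequently:
\begin{equation}\label{eqn:count}
\begin{gathered}
\text{$\sN_G(e)$ has at most $|\sU|$ vertices;}\\
\text{each vertex lies in $\sN_G(e)$ for at most $|\sU|$ edges $e$.}
\end{gathered}
\end{equation}

Fix a triangulation of $S$ with one vertex, and lift it to a triangulation of $\HH$ with vertex set $\Gamma o$. Let $T$ be the Cayley tree of $F$. Define a continuous $\pi_j$-equivariant map $\tilde\psi:\HH\to T$ by sending $\gamma o$ to $\pi_j(\gamma)$, each edge to a geodesic segment, and each triangle into the tripod spanned by the images of its vertices. It descends to $\psi:S\to B$. For a graph $G$ with $n$ vertices, set
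\[ X(G)=\{(z,y)\in S\times G:\ \text{$y$ lies over $\psi(z)$}\}. \]
This is the degree $n$ cover of $S$ on whose fibre $\Gamma$ acts through $\pi_j$. It is connected exactly when $G$ is, and then has genus $n+1$. We say that $(z,y)$ \emph{lies above} $y$. The part of $X(G)$ above a subgraph with $n'$ vertices has area at most $4\pi n'$, since it meets each fibre over $S$ in at most $n'$ points.

\begin{lemma}\label{lem:U}
For $R\geq1$ there is a hereditary set $\sU_R$, containing the four letters, which consists of at most $Cj^2e^{2R}$ words of length at most $CjR$ and has the following property. Define $\sN_G$ using $\sU_R$. Then in any $X(G)$, a curve of length at most $R$ which starts above the midpoint of an edge $e$ ends above $\sN_G(e)$.
\end{lemma}
\begin{proof}
At most $Ce^R$ triangles meet the ball of radius $R+\diam S$ about $o$. Their tripods form a subtree of $T$ with at most $Cje^R$ edges and diameter at most $CjR$. Let $\sU_R$ consist of the labels of the paths in this subtree, together with the four letters. The projection to $S$ of a curve of length at most $R$ lifts into the ball. The image of this lift under $\tilde\psi$ stays in the subtree, which gives the stated property.
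\end{proof}

\section{Random covers defined by graphs}\label{sec:random}

In this section $G$ is given by two independent uniform permutations of $n$ points. Let $\rho$ be the resulting representation of $F$ on the functions of mean zero, and let $\lambda_F$ be the regular representation. Our one deep input is the following weakened form of a theorem of Chen, Garza-Vargas, Tropp and van Handel.

\begin{theorem}[{\cite[Theorem 3.9]{CGTV}}]\label{thm:strong}
Let $Q=\sum_wA_w\otimes w\in M_D(\C)\otimes\C[F]$ be self-adjoint and supported on elements of length at most $d$, where $d\geq1$. Suppose that $\sum_w\|A_w\|\leq M$. Then for $0<\delta\leq M$,
\[ \prob\big(\|Q(\rho)\|>\|Q(\lambda_F)\|+\delta\big)\leq C\,\frac Dn\Big(\frac{Md}{\delta}\Big)^9. \]
\end{theorem}

We pass from this to the Laplacian as in \cite{LM,HMTa}.

\begin{proposition}\label{prop:gap}
Assume \eqref{eqn:j}. With probability at least $1-CL^{31}/n$,
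\[ \lambda_1(X(G))\geq\frac14-\frac{C}{L^2}. \]
\end{proposition}
\begin{proof}
On any cover of $S$, the operator induced by the kernel $\mathbf 1_{\dist(z,w)\leq1}$ on $\HH$ is $\varphi(\Delta)$, where
\[ \varphi\big(\tfrac14+r^2\big)=4\sqrt2\int_0^1\cos(ru)\sqrt{\cosh1-\cosh u}\,du \]
is its Selberg transform. We have $|\varphi|\leq\varphi(\frac14)$ on $[\frac14,\infty)$. On $[0,\frac14]$, the function $\varphi$ is smooth with strictly negative derivative.

Let $\sF$ be a compact fundamental domain for $\Gamma$. On the functions on $X(G)$ orthogonal to those lifted from $S$, the operator takes the form
\[ \mathcal A(\rho)=\sum_\gamma a_\gamma\otimes\rho(\pi_j\gamma). \]
Here $a_\gamma$ is the Hilbert--Schmidt operator on $L^2(\sF)$ with kernel $\mathbf 1_{\dist(z,\gamma w)\leq1}$. We have $a_\gamma^*=a_{\gamma^{-1}}$, and $\gamma$ ranges over a fixed finite set. Likewise $\mathcal A(\lambda_F)$ is the operator $\varphi(\Delta)$ on $\Sigma_j$. By \eqref{eqn:bottom},
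\[ \|\mathcal A(\lambda_F)\|\leq\varphi(\tfrac14)+CL^{-2}. \]

Put $\delta=L^{-2}$. The $r$-th singular value of $a_\gamma$ is at most $Cr^{-1/2}$. Hence there is an orthogonal projection $p$ of rank $D\leq C\delta^{-2}$ with $\sum_\gamma\|a_\gamma-pa_\gamma p\|\leq\delta$. Apply Theorem \ref{thm:strong} to $Q=\sum_\gamma pa_\gamma p\otimes\pi_j(\gamma)$, for which $d\leq CL$ and $M\leq C$. Outside an event of probability at most $CL^{31}/n$,
\[ \|\mathcal A(\rho)\|\leq\|Q(\rho)\|+\delta\leq\|Q(\lambda_F)\|+2\delta\leq\|\mathcal A(\lambda_F)\|+2\delta\leq\varphi(\tfrac14)+CL^{-2}. \]
If $\lambda_1(X(G))<\frac14$, then $\varphi(\lambda_1(X(G)))$ is an eigenvalue of $\mathcal A(\rho)$, because $\lambda_1(S)\geq\frac14$. The result follows from the bound on $\varphi'$.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $n\geq2q^4$, then with probability at least $1-4\cdot3^q/q!$ we have $\nu_G(v)\leq q^3$ for every word $v$ of length at most $q$.
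\end{lemma}
\begin{proof}
Fix $v$. A vertex lies on at most $q$ cycles labelled $v$, so each such cycle meets at most $q^2$ of them. If $\nu_G(v)>q^3$, we can therefore select $q$ disjoint ones. Any $t\leq q^2$ prescribed edges are all present with probability at most $(n-q^2)^{-t}$. So the expected number of unordered families of $q$ disjoint cycles labelled $v$ is at most
\[ \frac1{q!}\Big(\frac{n}{n-q^2}\Big)^{q|v|}\leq\frac2{q!}. \]
There are fewer than $2\cdot3^q$ words to consider.
\end{proof}

\section{A comparison theorem}\label{sec:comparison}

Let $E$ be a set of edges of a graph $G$, and let $\sigma$ be a permutation of $E$ which preserves letters. The \emph{rewiring} $G'$ is obtained by replacing each $e\in E$ with a new edge from $e^-$ to $\sigma(e)^+$, carrying the same letter. We say that the rewiring \emph{develops into} a subgraph $H$ of a graph $G_0$ if there is a map of labelled oriented graphs
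\[ p:\bigcup_{e\in E}\sN_G(e)\to H\quad\text{with}\quad p(\sigma(e))=p(e)\ \text{ for all }e\in E. \]

\begin{proposition}\label{prop:comparison}
Take $\sU=\sU_R$. Suppose that a rewiring $G'$ of $G$ develops into a subgraph containing at most a proportion $\theta$ of the vertices of a connected graph $G_0$. Then for every $k\geq1$,
\[ \lambda_k(X(G'))\geq\min\{\lambda_k(X(G)),\,(1-\theta)\lambda_1(X(G_0))\}-\frac{25}{R^2}. \]
\end{proposition}
\begin{proof}
Removing the midpoints of the edges of $E$ from $G$, and those of the new edges from $G'$, leaves the same space over $B$. Let $K\subset X(G)$ and $K'\subset X(G')$ be the sets above these midpoints. Their complements are identified over $S$, and hence are isometric.

Let $\sN'\subset G'$ be obtained from $\bigcup_{e\in E}\sN_G(e)$ by replacing $E$ with the new edges. The condition $p(\sigma(e))=p(e)$ says that $p$ induces a continuous map $p':\sN'\to G_0$ over $B$, with the same image.

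Let $\Omega$ be the open $R$-neighbourhood of $K'$. A shortest curve from $K'$ to a point of $\Omega\setminus K'$ meets $K'$ only at its start. It therefore corresponds to a curve of the same length in $X(G)$ starting on $K$. By Lemma \ref{lem:U}, $\Omega$ lies above $\sN'$. The map $\Pi(z,y)=(z,p'(y))$ from $\Omega$ to $X(G_0)$ is continuous and commutes with the projections to $S$, so it is a local isometry. Its image has area at most $\theta\area(X(G_0))$. Now apply Lemma \ref{lem:local}.
\end{proof}

The next two lemmas provide developing maps and describe the cycles which a rewiring can create. Let $\sU^{(2)}$ be the set of words that are concatenations of one or two words of $\sU$. It is hereditary, and $|\sU^{(2)}|\leq2|\sU|^2$.

\begin{lemma}\label{lem:tree}
Suppose that $\sN_G(f)$ contains no cycle with label in $\sU^{(2)}$. Then $\sN_G(f)$ is a tree. For any edge $e$ with the same letter in any graph $G_0$, there is a map of labelled oriented graphs $\sN_G(f)\to\sN_{G_0}(e)$ sending $f$ to $e$.
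\end{lemma}
\begin{proof}
Lift the paths defining $\sN_G(f)$ to $T$, starting with one fixed lift of $f$. They form a subtree in which every path has label in $\sU^{(2)}$. If two of its vertices had the same image in $G$, the path between them would project to a closed path. That path would contain a cycle with label in $\sU^{(2)}$. So the subtree maps isomorphically onto $\sN_G(f)$. It also maps to $\sN_{G_0}(e)$.
\end{proof}

\begin{lemma}\label{lem:newcycle}
Let $G'$ be a rewiring of $G$ along pairwise disjoint edges. Let $f\in E$ be an edge which is not a loop and satisfies $\sigma(f)\neq f$. Suppose that a cycle of $G'$ with label $v$ contains a new edge incident to $f^-$ or $f^+$. Then one of the following holds:
\begin{enumerate}
\item a path of $G$ with label in $\{v\}^\circ$ joins an endpoint of $f$ to an endpoint of another edge of $E$;
\item $f$ lies on a cycle of $G$ with label in $\{v\}^\circ$.
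\end{enumerate}
\end{lemma}
\begin{proof}
Orient the cycle so that it enters an endpoint of $f$ along a new edge, and follow it until it is about to use a new edge again. This arc lies in $G$ and ends at an endpoint of an edge of $E$. If that edge is not $f$, we have (1). Otherwise the arc joins the two different endpoints of $f$, because each of them is incident to only one new edge. The arc and $f$ then form a cycle of $G$. Its label is that of the entering edge followed by the arc, which gives (2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We assume the following proposition, which is proved in Section \ref{sec:removal}.

\begin{proposition}\label{prop:removal}
The following holds for all sufficiently large integers $q$. Let $\sU$ be a hereditary set containing the four letters, and let $\sT\supset\sU^{(2)}$ be a hereditary set of words of length at most $q$. Let $G$ be a graph with
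\[ n\geq q^{10}|\sT||\sU|^2 \]
vertices, such that $\nu_G(v)\leq q^3$ whenever $|v|\leq q$. Then $G$ has a rewiring $G'$ with these properties:
\begin{enumerate}
\item no cycle of $G'$ has label in $\sT$;
\item some $a$-edge of $G'$ lies on no cycle with label in $\sT^\circ$;
\item the rewiring develops into a subgraph of $G$ with at most $n/q^6$ vertices.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Throughout, $m=g/k$ is sufficiently large.

\underline{Step 1: parameters}. Put
\[ L=\max\{\epsilon,\tfrac12\log m\},\qquad\Lambda=\log m-L,\qquad R=\Lambda/100. \]
Then $32\log\log m\leq\Lambda\leq L$ and $\Lambda\geq\frac12(\log m-\epsilon)$. Let $j$ be as in \eqref{eqn:j}, and let $\sU=\sU_R$.

For each non-trivial conjugacy class $[\gamma]$ of $\Gamma$ with translation length at most $L$, choose a cyclically reduced word conjugate to $\pi_j(\gamma)$. Such a word exists by Lemma \ref{lem:baumslag}, and has length at most $9j^2$. Let $\sC$ be the set of chosen words, so that $|\sC|\leq Ce^L$. Put
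\[ \sT=\sC^\circ\cup\sU^{(2)}. \]
A closed geodesic of length at most $L$ in $X(G)$ gives a closed path of $G$ labelled by a word of $\sC$. That path contains a cycle with label in $\sT$. Hence
\begin{equation}\label{eqn:sys}
\text{if $G$ has no cycle with label in $\sT$, then $X(G)$ has systole greater than $L$.}
\end{equation}

Let $q=\lceil C_2L^2\rceil$, where $C_2$ is a large constant. By Lemma \ref{lem:U}, all words of $\sT$ have length at most $q$, and
\[ |\sU|\leq qe^{2R},\qquad|\sT|\leq Cq^2e^L+2q^2e^{4R}\leq q^3e^L. \]
Since $0.96\cdot32>30$,
\begin{equation}\label{eqn:budget}
q^{10}|\sT||\sU|^2\leq q^{15}e^{L+4R}\leq C(\log m)^{30}\,m\,e^{-0.96\Lambda}\leq\frac m2.
\end{equation}

\underline{Step 2: the pieces}. Write $g-1=n_1+\cdots+n_k$, with each $n_i$ equal to $\lfloor(g-1)/k\rfloor$ or $\lceil(g-1)/k\rceil$. Then $n_i\geq m/2$. By Proposition \ref{prop:gap} and Lemma \ref{lem:sparse}, some graph $G$ on $n_i$ vertices satisfies both
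\[ \lambda_1(X(G))\geq\tfrac14-CL^{-2}\quad\text{and}\quad\nu_G(v)\leq q^3\ \text{ for }|v|\leq q. \]
In particular $G$ is connected. By \eqref{eqn:budget}, Proposition \ref{prop:removal} applies. It gives a graph $G_i$ with no cycle labelled in $\sT$, and an $a$-edge $f_i$ of $G_i$ on no cycle labelled in $\sT^\circ$. Proposition \ref{prop:comparison}, with $G_0=G$, yields
\begin{equation}\label{eqn:piece}
\lambda_1(X(G_i))\geq(1-q^{-6})\Big(\frac14-\frac C{L^2}\Big)-\frac{25}{R^2}\geq\frac14-\frac{C}{\Lambda^2}.
\end{equation}
So $G_i$ is connected. If $k=1$, take $Z=X(G_1)$ and go to Step 5.

\underline{Step 3: the ring}. Let $k\geq2$. Rewire $G_1\sqcup\cdots\sqcup G_k$ along $\{f_1,\dots,f_k\}$ with $\sigma(f_i)=f_{i+1}$, indices being taken modulo $k$. Call the result $G^*$, and put $Z=X(G^*)$. The edge $f_i$ lies on a cycle of $a$-edges, so $G_i\setminus f_i$ is connected. Hence $Z$ is connected, of genus $g$.

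No $f_i$ is a loop, since $a\in\sT$. Suppose that a cycle of $G^*$ has label in $\sT$. It must use a new edge. The first alternative of Lemma \ref{lem:newcycle} is impossible because the $f_i$ lie in different components, and the second contradicts the choice of $f_i$. By \eqref{eqn:sys}, we conclude that $Z\in\sM_g^{\geq\epsilon}$.

\underline{Step 4: the eigenvalues}. By Lemma \ref{lem:tree}, each $\sN_{G_i}(f_i)$ maps to $\sN_{G_1}(f_1)$, with $f_i$ going to $f_1$. Thus the rewiring develops into a subgraph of $G_1$ with at most $|\sU|\leq n_1/q^6$ vertices. The eigenvalue $\lambda_k$ of the disjoint union of the $X(G_i)$ equals $\min_i\lambda_1(X(G_i))$. Proposition \ref{prop:comparison} and \eqref{eqn:piece} now give
\[ \lambda_k(Z)\geq\frac14-\frac C{\Lambda^2}. \]

Let $K'\subset Z$ be the set above the midpoints of the new edges. Its complement is a disjoint union of open sets $Y_i\subset X(G_i)$. Let $u_i$ equal $\min\{\dist(\cdot,K'),1\}$ on $Y_i$ and $0$ elsewhere. By Lemma \ref{lem:U} with $R=1$ and \eqref{eqn:count}, we have $u_i=1$ on all of $X(G_i)$ except a set of area at most $Cj^2$. Hence
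\[ \int|\nabla u_i|^2\leq Cj^2,\qquad\int u_i^2\geq4\pi n_i-Cj^2. \]
These $k$ Lipschitz functions are non-zero on disjoint sets. The mini-max principle gives $\lambda_{k-1}(Z)\leq C(\log m)^2/m$.

\underline{Step 5: conclusion}. Since $\Lambda\geq\frac12(\log m-\epsilon)$, the surface $Z$ has the required properties. The bound on $\lambda_{k-1}(Z)$ is smaller than $C/\log^2m$, so the lower bound for $\Gap_k(g,\epsilon)$ follows. The upper bound is a consequence of \eqref{eqn:cheng}.
\end{proof}

\section{Removal of short cycles}\label{sec:removal}

\begin{proof}[Proof of Proposition \ref{prop:removal}]
Call a cycle \emph{bad} if its label lies in $\sT$. Let $\sB$ be the set of edges of $G$ lying on bad cycles. Then $|\sB|\leq q^4|\sT|$. We construct a random sequence $G=G^0,G^1,\dots$ of graphs. We stop as soon as $G^i$ has no bad cycle or violates the condition
\begin{equation}\label{eqn:invariant}
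\nu_{G^i}(v)\leq2q^3\quad\text{for all words $v$ with $|v|\leq q$}.
\end{equation}
We shall check inductively that every bad cycle of $G^i$ is a bad cycle of $G$, and that $i\leq|\sB|$.

\underline{Step 1: one switching}. Suppose that we have not stopped at $G^{i-1}$. Pick an edge $e_i$ on one of its bad cycles. Then $e_i\in\sB$. Let $x\in\{a,b\}$ be its letter.

For a set $\sV$ of words of length at most $q$, call an $x$-edge $f$ of $G^{i-1}$ \emph{$\sV$-dangerous} if, in $G^{i-1}$,
\begin{itemize}
\item a path with label in $\sV^\circ$ joins an endpoint of $e_i$ to an endpoint of $f$, or
\item $f$ lies on a cycle with label in $\sV^\circ$.
\end{itemize}
A single word accounts for at most $4$ edges of the first kind. By \eqref{eqn:invariant}, it accounts for at most $2q^4$ edges of the second kind. So the number of $\sV$-dangerous edges is at most
\begin{equation}\label{eqn:danger}
(4+2q^4)|\sV^\circ|\leq5q^6|\sV|.
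\end{equation}

Call an $x$-edge $f$ of the original graph $G$ \emph{admissible} if:
\begin{itemize}
\item[(a)] $\sN_G(f)$ is disjoint from $\sN_G(e)$ for every $e\in\sB\cup\{f_1,\dots,f_{i-1}\}$;
\item[(b)] $f$ is not $\sT$-dangerous.
\end{itemize}
Here $f_1,\dots,f_{i-1}$ are the edges chosen at the earlier steps. By (a), $f$ is still an edge of $G^{i-1}$ and is disjoint from $e_i$. Also $\sN_G(f)$ contains no bad cycle, so it is a tree by Lemma \ref{lem:tree}. In particular $f$ is not a loop.

By \eqref{eqn:count} and \eqref{eqn:danger}, the number of inadmissible $x$-edges is at most
\[ 2|\sB||\sU|^2+5q^6|\sT|\leq7n/q^4\leq n/2. \]
Choose $f_i$ uniformly among the admissible edges. Let $G^i$ be the rewiring of $G^{i-1}$ which transposes $e_i$ and $f_i$. Both new edges are incident to endpoints of $f_i$, so Lemma \ref{lem:newcycle} gives:
\begin{equation}\label{eqn:safe}
\text{if $f_i$ is not $\sV$-dangerous, no cycle with label in $\sV$ uses either new edge.}
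\end{equation}
By (b), the bad cycles of $G^i$ are therefore bad cycles of $G^{i-1}$, and they avoid $e_i$. Thus $e_1,e_2,\dots$ are distinct elements of $\sB$. This completes the induction.

\underline{Step 2: condition \eqref{eqn:invariant} persists}. Fix a word $v$ with $|v|\leq q$. A cycle labelled $v$ is determined by one of its edges and the position of that edge in $v$. So one step increases $\nu(v)$ by at most $2q$. By \eqref{eqn:safe}, an increase requires $f_i$ to be $\{v\}$-dangerous. By \eqref{eqn:danger}, this has conditional probability at most $10q^6/n$, whatever the previous choices were. The probability that $\nu(v)$ increases at $q$ or more steps is therefore at most
\[ \binom{|\sB|}{q}\Big(\frac{10q^6}{n}\Big)^q\leq\frac1{q!}\Big(\frac{10q^{10}|\sT|}{n}\Big)^q\leq\frac{10^q}{q!}. \]
There are fewer than $2\cdot3^q$ words $v$, and $2\cdot30^q/q!<1$ for large $q$. Hence there is an outcome in which every $\nu(v)$ increases at fewer than $q$ steps. In that outcome $\nu_{G^i}(v)\leq q^3+2q^2\leq2q^3$ at all times. The process then stops at a graph $G'=G^s$ which satisfies \eqref{eqn:invariant} and has no bad cycle. This proves (1).

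\underline{Step 3: the remaining properties}. By \eqref{eqn:invariant}, at most $2q^4|\sT^\circ|\leq4q^6|\sT|<n$ edges of $G'$ lie on cycles labelled in $\sT^\circ$. There are $n$ edges with letter $a$, which proves (2).

The edges $e_1,f_1,\dots,e_s,f_s$ are distinct edges of $G$, and $G'$ is the rewiring of $G$ which transposes each $e_i$ with $f_i$. Define $p$ to be the identity on $\bigcup_i\sN_G(e_i)$. On $\sN_G(f_i)$, let it be the map of Lemma \ref{lem:tree} sending $f_i$ to $e_i$. These subgraphs are pairwise disjoint by (a), so $p$ is well defined. It develops the rewiring into $\bigcup_i\sN_G(e_i)$, which has at most $|\sB||\sU|\leq n/q^6$ vertices. This proves (3).
\end{proof}

\section{Proofs of Theorem \ref{thm:upper} and Corollary \ref{cor:range}}\label{sec:upper}

Let $X\in\sM_g^{\geq\epsilon}$ with $\epsilon\geq2$, and let $1\leq k\leq2g-2$.

\begin{lemma}\label{lem:density}
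We have
\[ \lambda_{k-1}(X)\geq\frac14-\Big(\frac{\log(2g/k)}{\epsilon}\Big)^2-\frac{C\log\epsilon}{\epsilon}. \]
\end{lemma}
\begin{proof}
We may assume that $\lambda_{k-1}(X)=\frac14-s^2$ with $0<s\leq\frac12$. Let
\[ H(x)=\frac\pi2\int_{-1/2}^{1/2}\cos(\pi t)e^{ixt}\,dt=\frac{\cos(x/2)}{1-x^2/\pi^2}. \]
The function $H(\epsilon r)^2$ is even, entire, and $O(|r|^{-4})$ in horizontal strips. It is non-negative on $\R\cup i\R$, and its Fourier transform vanishes outside $(-\epsilon,\epsilon)$. So closed geodesics do not contribute to Selberg's trace formula. Writing $\lambda_l(X)=\frac14+r_l^2$, we get
\[ \sum_{l\geq0}H(\epsilon r_l)^2=(g-1)\int_\R H(\epsilon r)^2\,r\tanh(\pi r)\,dr\leq\frac{Cg}{\epsilon^3}. \]
The function $t\mapsto H(it)$ increases for $t\geq0$, and $H(i\epsilon s)\geq e^{\epsilon s/2}/\epsilon^2$. Keeping the first $k$ terms gives $ke^{\epsilon s}\leq Cg\epsilon$. With $\tau=\log(2g/k)/\epsilon$, this implies $s-\tau\leq C(\log\epsilon)/\epsilon$. If $s>\tau$, then $s^2-\tau^2\leq s-\tau$ because $s\leq\frac12$. The lemma follows.
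\end{proof}

\begin{lemma}\label{lem:quasimode}
We have $\lambda_k(X)\leq\max\{\lambda_{k-1}(X),\frac14\}+C/\epsilon$.
\end{lemma}
\begin{proof}
Let $\mu=\max\{\lambda_{k-1}(X),\frac14\}$, and suppose that $\lambda_k(X)>\mu$. Write the midpoint of $(\mu,\lambda_k(X))$ as $\lambda=\frac14+r^2$. By \eqref{eqn:cheng}, we have $|r|\leq C$.

The surface contains an embedded open ball of radius $\epsilon/2$. Let $\rho$ be the distance to its centre. Fix a non-zero $\chi\in C_c^\infty(\frac14,\frac12)$, and put
\[ u(\rho)=\chi(\rho/\epsilon)e^{ir\rho},\qquad f=u/\sqrt{\sinh\rho}. \]
Then
\[ \sqrt{\sinh\rho}\,(\Delta-\lambda)f=-u''-r^2u-\frac{u}{4\sinh^2\!\rho}, \]
so $\|(\Delta-\lambda)f\|_2\leq C\epsilon^{-1}\|f\|_2$. Thus $X$ has an eigenvalue within $C/\epsilon$ of $\lambda$. It has none in $(\mu,\lambda_k(X))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
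By Lemma \ref{lem:quasimode},
\[ \lambda_k(X)-\lambda_{k-1}(X)\leq\max\{0,\tfrac14-\lambda_{k-1}(X)\}+C/\epsilon. \]
Now apply Lemma \ref{lem:density}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
If $k=o(g)$, Theorem \ref{main} gives the limit in (1). Otherwise there is a $\delta>0$ with $k\geq\delta g$ along a subsequence. For a sufficiently large fixed $\epsilon$, Theorem \ref{thm:upper} gives $\Gap_k(g,\epsilon)\leq\frac18$ along that subsequence. The two assertions of (2) are special cases of Theorems \ref{main} and \ref{thm:upper}.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Corollary \ref{cor:range} leaves a factor of two in the threshold for the systole. Reaching $\frac14$ for every $\kappa<2$ with $k=1$ would in particular produce closed surfaces of systole $(2-o(1))\log g$. The existence of such surfaces is a well-known open problem. On the other hand, any improvement for $k=1$ passes to higher indices, in suitable genera.

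\begin{proposition}\label{prop:cyclic}
Let $Y$ be a closed hyperbolic surface of sufficiently large genus $h$, and let $k\geq2$. Then $Y$ has a connected cover $Z$ of degree $k$ with
\[ \lambda_k(Z)-\lambda_{k-1}(Z)\geq\lambda_1(Y)-\frac C{\log^2h}. \]
\end{proposition}
\begin{proof}
By \cite{BS}, $Y$ contains a non-separating simple closed geodesic $\eta$ of length at most $C\log h$. Let $Z$ be the cyclic cover of degree $k$ dual to $\eta$. The $R$-neighbourhood of $\eta$ has area at most $Ce^R\log h$. Apply Lemma \ref{lem:local} with $R=\frac12\log h$, taking for $X$ the union of $k$ copies of $Y$ and for $\Pi$ the covering map. Since $\lambda_1(Y)$ is bounded by \eqref{eqn:cheng}, this gives $\lambda_k(Z)\geq\lambda_1(Y)-C/\log^2h$. The test functions of Section \ref{sec:main}, Step 4, give $\lambda_{k-1}(Z)\leq C(\log h)/h$.
\end{proof}

Applied to the congruence surfaces of \cite{BS}, this shows that Selberg's conjecture would give the limit $\frac14$ for every $\kappa<\frac43$, along suitable sequences of pairs $(g,k)$. So we do not expect the constant $1$ to be optimal.

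Finally, our lower bound approaches $\frac14$ from below. In view of \cite{HSW}, it is natural to ask whether $\Gap_k(g,\epsilon)>\frac14$ for fixed $\epsilon$, fixed $k\geq2$ and all large $g$. The present method does not decide this.

\end{document}
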